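\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theo]{Remarks}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Pit}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\barg}{\overline{\gamma}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Ruin asymptotics for $\gamma$-reflected Gaussian processes]
{A short proof of the ruin asymptotics for $\gamma$-reflected Gaussian processes with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Let $W_\gamma$ be the $\gamma$-reflection of a Gaussian process with stationary increments and negative linear drift. D\c{e}bicki, Hashorva and Liu found the exact asymptotics of $\PP(\sup_{t\ge0}W_\gamma(t)>u)$ as $u\to\infty$ by applying the double-sum method to a threshold-dependent random field. We give a short proof of their theorem under weaker assumptions. The ruin event is split according to the last short interval on which $u$ is exceeded, and each piece is computed by conditioning on one Gaussian variable. The same argument covers the case $\gamma=0$ and gives the limit law of the first and last passage times.

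\section{Introduction}

Let $X(t),t\ge0$ be a centered Gaussian process and let $c>0$. H\"usler and Piterbarg \cite{HP} determined the exact tail asymptotics of $\sup_{t\ge0}(X(t)-ct)$ for a class of processes that includes fractional Brownian motion (fBm). D\c{e}bicki \cite{De} treated integrated processes, and Dieker \cite{Di} treated processes with stationary increments and regularly varying variance.

If tax is paid at rate $\gamma\in[0,1)$ whenever the surplus is at its running maximum, the relevant process and its ruin probability are
$$
W_\gamma(t)=X(t)-ct-\gamma\inf_{0\le s\le t}(X(s)-cs),\qquad
\psi_\gamma(u)=\PP\Bigl(\sup_{t\ge0}W_\gamma(t)>u\Bigr).
$$
The asymptotics of $\psi_\gamma$ are due to Hashorva, Ji and Piterbarg \cite{HJP} for fBm, and to D\c{e}bicki, Hashorva and Liu \cite[Theorem 2.1]{DHL} for general $X$ with stationary increments. Our aim is a simpler proof of the latter theorem.

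The proof in \cite{DHL} expands the variance and the correlation of a two-parameter field and then runs the double-sum method. It needs a uniform Pickands--Piterbarg lemma, an extension of Piterbarg's inequality, a Slepian comparison for a four-parameter field, and a separate proof that the Piterbarg constant is finite. General versions of several of these tools are developed in \cite{DHL2}. We use none of them, relying instead on three observations.
\begin{itemize}
\item[A)] Cut time into cells and classify ruin by the \emph{last} cell in which it occurs. The resulting events are disjoint, so there is no double sum.
\item[B)] Condition on $X(t)$, where $t$ is the left end of the cell. The increments after $t$ produce the Pickands constant, and the values near the origin produce the Piterbarg constant. Both obey the same regression formula, so they form the two halves of a single process $\eta$ with one parameter.
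\item[C)] One exponential moment bound for $\eta$ on a unit interval controls late returns to the level $u$, controls the tax term, dominates the sum over cells, and shows that both constants are positive and finite.
\end{itemize}

Several ingredients are borrowed. Decomposition by the last exceedance was used for stationary processes by Albin \cite{Al} and by Albin and Choi \cite{AC}, on a discrete grid whose mesh is then sent to zero. We use whole cells, which makes that limit unnecessary. Conditioning on one value is the classical device of Pickands and Piterbarg \cite{Pi,Pit}. The initial localization follows the plan of \cite{HJP,DHL}, but a much cruder version suffices here. Lemma \ref{Lconst} rests on a known shift invariance, see \cite{DY,DEH}, and related formulas for Pickands constants appear in \cite{DH}. All these steps are proved below. We quote only textbook facts on regular variation, Gaussian processes and weak convergence.

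The paper is arranged as follows. Section 2 states the results and Section 3 gives an example. Section 4 contains the proofs, apart from those of three lemmas, which are in the Appendix.

\section{Main Results}

Throughout, $X$ is a centered Gaussian process with stationary increments, continuous paths and variance function $\sigma^2$. We impose two conditions.

\smallskip\noindent
{\bf AI}: $\sigma^2(0)=0$, and $\sigma^2$ is regularly varying at $\infty$ with index $2\alpha_\infty\in(0,2)$. It is of class $C^2$ on $(0,\infty)$, and its first two derivatives are ultimately monotone at $\infty$.

\smallskip\noindent
{\bf AII$'$}: $\sigma^2$ is regularly varying at $0$ with index $2\alpha_0\in(0,2]$.

\smallskip
As in \cite{DHL}, we assume that $\varphi=\lim_{u\to\infty}\sigma^2(u)/u\in[0,\infty]$ exists. Let $t_u$ maximize $\sigma(ut)/(1+ct)$ over $t\ge0$, and put
$$
t_*=\frac{\alpha_\infty}{c(1-\alpha_\infty)},\qquad
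m(u)=\frac{u(1+ct_u)}{\sigma(ut_u)},\qquad
A(u)=\frac{\sigma(ut_*)}{c}\sqrt{\frac{\alpha_\infty}{1-\alpha_\infty}}.
$$
Write $B_H$ for a standard fBm with Hurst index $H$, and define
$$
\begin{array}{lll}
V=B_{\alpha_\varphi},&\displaystyle\Delta(u)=\overleftarrow{\sigma}\Bigl(\frac{\sqrt2\,\sigma^2(ut_*)}{u(1+ct_*)}\Bigr),&\text{if }\varphi\in\{0,\infty\},\\[3mm]
\displaystyle V=\frac{\sqrt2\,c}{\varphi}X,&\Delta(u)=1,&\text{if }\varphi\in(0,\infty).
\end{array}
$$
Here $\overleftarrow{\sigma}$ is an asymptotic inverse of $\sigma$, taken at $0$ if $\varphi=0$ and at $\infty$ if $\varphi=\infty$. The generalized Pickands and Piterbarg constants of a process $Z$ are
$$
\HH_Z=\lim_{S\to\infty}\frac1S\,\E\sup_{0\le t\le S}e^{\sqrt2Z(t)-\Var Z(t)},\qquad
\Pit_Z^a=\E\sup_{t\ge0}e^{\sqrt2Z(t)-(1+a)\Var Z(t)}.
$$
For $\barg=(1-\gamma)/\gamma$ we have $1+\barg=1/\gamma$, and so
\begin{equation}\label{Pdef}
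\Pit_{\gamma V}^{\barg}=\E\sup_{t\ge0}e^{\gamma(\sqrt2V(t)-\Var V(t))}.
\end{equation}
We read this as $1$ when $\gamma=0$. Finally, $\Psi$ is the standard normal tail function.

\begin{theo}\label{T1}
Assume {\bf AI} and {\bf AII$'$}. For every $\gamma\in[0,1)$ and $\varphi\in[0,\infty]$, the constants $\HH_V$ and $\Pit_{\gamma V}^{\barg}$ exist in $(0,\infty)$, and
$$
\psi_\gamma(u)\sim\frac1c\sqrt{\frac{2\alpha_\infty\pi}{1-\alpha_\infty}}\;
\HH_V\,\Pit_{\gamma V}^{\barg}\;\frac{\sigma(ut_*)}{\Delta(u)}\,\Psi(m(u)),\qquad u\to\infty.
$$
In particular, $\psi_\gamma(u)\sim\Pit_{\gamma V}^{\barg}\,\psi_0(u)$.
\end{theo}

\begin{remarks}
i) For $\gamma\in(0,1)$ this is Theorem 2.1 of \cite{DHL}. That paper also assumes that $\sigma^2$ increases, that $\sigma^2(t)/t^2$ decreases, and that the derivative of $\sigma^2$ is monotone near $0$. We do not need these conditions. For $\gamma=0$ the formula goes back to \cite{Di}.

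ii) If $\varphi\in\{0,\infty\}$, self-similarity gives $\Pit_{\gamma V}^{\barg}=\Pit_V^{\barg}$. If $\varphi\in(0,\infty)$, the statement in the arXiv version of \cite{DHL} uses one symbol for both $V$ and $\gamma V$. The constant obtained in its proof, and used in its corollaries, is $\HH_V\Pit_{\gamma V}^{\barg}$, as above.
\end{remarks}

Let $\tau_1(u)$ and $\tau_2(u)$ be the infimum and the supremum of $\{t\ge0:W_\gamma(t)>u\}$. Our proof also yields Theorem 2.2 of \cite{DHL}, which for fBm is due to \cite{HJ}. The finite-horizon results of \cite{DHL} are not considered here.

\begin{theo}\label{T2}
Under the assumptions of Theorem \ref{T1}, conditionally on $\sup_{t\ge0}W_\gamma(t)>u$,
$$
\Bigl(\frac{\tau_1(u)-ut_u}{A(u)},\frac{\tau_2(u)-ut_u}{A(u)}\Bigr)\stackrel{d}{\to}(\mathcal N,\mathcal N),\qquad u\to\infty,
$$
where $\mathcal N$ is a standard normal variable.
\end{theo}

\section{An Application}

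The multiplex fBm and the integrated processes studied in \cite{DHL} are covered as before. For an example outside the scope of that paper, let $X(t)=B_{1/2}(t)+U(t)-U(0)$, where $U$ is an independent centered stationary Gaussian process with a smooth, compactly supported covariance $R$. Then $\sigma^2(t)=t+2R(0)-2R(t)$, which is not monotone if $R'>1/2$ somewhere. Conditions {\bf AI} and {\bf AII$'$} hold, $\varphi=1$, and $m^2(u)=4c(u-2cR(0))$ for large $u$. Hence
$$
\psi_\gamma(u)\sim\frac{e^{4c^2R(0)}}{2c^2}\,\HH_{\sqrt2cX}\,\Pit^{\barg}_{\sqrt2c\gamma X}\;e^{-2cu}.
$$

\section{Proofs}

We drop the argument $u$ from $m,A,\Delta$ and write
$$
v(t)=\sigma^2(|t|),\quad \alpha=\alpha_\infty,\quad Y(t)=X(t)-ct,\quad T=ut_u,\quad
\HH=\HH_V,\quad \Pit=\Pit_{\gamma V}^{\barg}.
$$
The level $u$ is always large, and unspecified limits refer to $u\to\infty$. The letter $Q$ denotes positive constants, not always the same, that depend only on $\sigma,c,\gamma$ and on exponents fixed along the way. We write $a\asymp b$ if $a/Q\le b\le Qa$.

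We use two standard facts about a centered continuous Gaussian process $G$.

\smallskip\noindent
{\bf G1} (Dudley's bound \cite[Chapter 13]{BLM} and Kolmogorov's tightness criterion). If $\Var(G(r)-G(r'))\le C|r-r'|^\lambda$ on $[0,1]$, then $\E\sup_{[0,1]}|G-G(0)|$ is bounded in terms of $C,\lambda>0$ alone. For fixed $C,\lambda$, the processes $G-G(0)$ form a tight family in the uniform topology.

\smallskip\noindent
{\bf G2} (Gaussian concentration \cite[Chapter 5]{BLM}). Suppose that $G$, indexed by a subset of $\R^d$, is a.s.\ bounded and has variances at most $b$. Then $M=\sup G$ is integrable, and for $\beta,x>0$
$$
\E e^{\beta M}\le e^{\beta\E M+\beta^2b/2},\qquad \PP(M>\E M+x)\le e^{-x^2/(2b)}.
$$

Next we collect the properties of $v$ that will be needed. By the triangle inequality in $L^2$, $\sigma$ is subadditive. In particular $\sigma(jh)\le j\sigma(h)$ for $j\in\mathbb N$, so $\sigma>0$ on $(0,\infty)$. Fix $0<\lambda<2\min(\alpha_0,\alpha)$ and $\alpha'\in(\alpha,1)$. Potter's bounds \cite[Theorem 1.5.6]{BGT} at $0$ and at $\infty$, with continuity and positivity in between, give
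\begin{equation}\label{potter}
v(ax)\le Qa^\lambda v(x)\quad(0\le a\le1,\ x>0),\qquad
v(ux)\le Qx^{2\alpha'}v(u)\quad(x\ge1).
\end{equation}
The uniform convergence theorem and two applications of the monotone density theorem \cite[Theorems 1.5.2 and 1.7.2]{BGT} give
\begin{equation}\label{rv}
\frac{v(ux)}{v(u)}\to x^{2\alpha},\qquad
\frac{uv'(u)}{v(u)}\to2\alpha,\qquad
\frac{u^2v''(u)}{v(u)}\to2\alpha(2\alpha-1),
\end{equation}
the first limit being uniform on compact subsets of $[0,\infty)$. Moreover,
\begin{equation}\label{small}
\frac{h\,\sigma(u)}{u\,\sigma(h)}\to0\qquad\text{whenever }0<h=o(u).
\end{equation}
Indeed, for $j=\lceil\ve u/h\rceil$ this ratio is at most $jh\,\sigma(u)/(u\,\sigma(jh))\to\ve^{1-\alpha}$, and $\ve>0$ is arbitrary.

Put $\theta_*=u(1+ct_*)/v(ut_*)$. If $\varphi\in\{0,\infty\}$, then $\Delta\to\varphi$ and $\theta_*^2v(\Delta)\to2$. Otherwise $\alpha=1/2$ and $\theta_*\to2c/\varphi$. In every case, therefore,
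\begin{equation}\label{scale}
\tfrac12\theta_*^2\,v(\Delta r)\to\Var V(|r|)\qquad\text{locally uniformly in }r\in\R.
\end{equation}
This is the only place where the value of $\varphi$ matters. By \eqref{scale}, $\sigma(\Delta)\asymp v(u)/u=o(\sigma(u))$, so $\Delta=o(u)$ by \eqref{potter} and \eqref{rv}. Taking $h=\Delta$ in \eqref{small} now gives
\begin{equation}\label{orders}
\Delta=o(A),\qquad A\asymp\sigma(u)=o(u).
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

\subsubsection{Reduction to a window}
Ruin occurs at time $t$ if and only if $Y(t)-\gamma Y(s)>u$ for some $s\in[0,t]$. The first lemma says that only $s=o(u)$ and $t=T+o(u)$ matter. When $\gamma=0$ the variable $s$ plays no role, and in this lemma and its proof it is then restricted to $s=0$. Lemmas \ref{Lloc}--\ref{Lconst} are proved in the Appendix.

\begin{lem}\label{Lloc}
We have $t_u\to t_*$ and $m\asymp u/\sigma(u)$. There are integers $n=n(u)$ with $A=o(n\Delta)$ and $n\Delta=o(u)$ such that the event
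$$
F=\bigl\{Y(t)-\gamma Y(s)>u\text{ for some }0\le s\le t\text{ with }\max(s,|t-T|)\ge n\Delta\bigr\}
$$
has probability $o(\Psi(m))$.
\end{lem}

For integers $-n\le k<\ell\le n$ define
\begin{gather*}
E_k=\bigl\{Y(T+\Delta(k+r))-\gamma Y(\Delta s)>u\text{ for some }r\in[0,1),\ s\in[0,n]\bigr\},\\
p_{k,\ell}=\PP\Bigl(E_k\setminus\bigcup_{k<i<\ell}E_i\Bigr).
\end{gather*}
Splitting a union according to the last event that occurs, we get the identity
\begin{equation}\label{last}
\PP\Bigl(\bigcup_{j\le k<\ell}E_k\Bigr)=\sum_{j\le k<\ell}p_{k,\ell},\qquad -n\le j<\ell\le n.
\end{equation}

\subsubsection{Conditioning on one value}
Fix $k$ and set
$$
t=T+k\Delta,\qquad y=\frac{k\Delta}{A},\qquad
\theta=\frac{u+ct}{v(t)},\qquad g=g(t)=\frac{(u+ct)^2}{v(t)}.
$$
All estimates below are uniform in $k$ and $\ell$. We have $t\sim ut_*$, hence $\theta\sim\theta_*$ and $(u+ct)/t\to c/\alpha$. Differentiation in $t$ and \eqref{rv} give
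$$
g'=2c\theta-\theta^2v',\qquad
vg''=2(c-\theta v')^2-\theta^2vv''\to2c^2-2c^2\,\frac{2\alpha-1}{\alpha}=2c^2\,\frac{1-\alpha}{\alpha}.
$$
Thus $g''\sim2/A^2$ on the whole interval $[T-n\Delta,T+n\Delta]$. Since $g(T)=m^2$, $g'(T)=0$ and $y=o(m)$, Taylor's formula yields
\begin{equation}\label{g}
g=m^2+(1+o(1))y^2\sim m^2,\qquad |g'(t)|\le Q|y|/A.
\end{equation}

We now join the increments after $t$ and the values near the origin into one process on $[-n,2n]$:
$$
D(r)=\begin{cases}Y(t+\Delta r)-Y(t),&r\ge0,\\ -Y(\Delta|r|),&r\le0.\end{cases}
$$
For either sign of $r$, the variable $D(r)$ has mean $-c\Delta r$ and variance $v(\Delta r)$, and $Y(t)+D(r)$ is an increment of $Y$ over an interval of length $t+\Delta r$. Hence
\begin{equation}\label{rho}
\rho(r):=\frac{\Cov(D(r),Y(t))}{v(t)}=\frac{v(t+\Delta r)-v(t)-v(\Delta r)}{2v(t)}\to0
\end{equation}
uniformly on $[-n,2n]$, by \eqref{rv} and $n\Delta=o(u)$. Put
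$$
\xi=\theta(u-Y(t)),\qquad \eta(r)=\theta D(r)+\rho(r)\xi.
$$
Then $\eta(0)=0$, and $\eta$ is uncorrelated with $\xi$, hence independent of it. The variable $\xi$ has mean $g$ and variance $g$, so its density is
\begin{equation}\label{dens}
\frac{e^{-g/2}}{\sqrt{2\pi g}}\;e^{x-x^2/(2g)},\qquad x\in\R.
\end{equation}
Let $\chi(r),r\ge0$ and $\chi(-r),r\ge0$ be independent copies of $\sqrt2V(r)-\Var V(r)$. Suprema of $\eta$ are always taken within its domain $[-n,2n]$.

\begin{lem}\label{Leta}
There are numbers $\ve_u\to0$ such that, for each fixed $\beta$ in the range indicated,
\begin{align}
\E\sup_{0\le r\le1}e^{\beta\eta(r)}&\le Qe^{\beta\ve_uy^2},&&\beta>0,\label{near}\\
\E\sup_{|r|\ge K}e^{\beta\eta(r)}&\le Qe^{\beta\ve_uy^2}\sum_{j\ge K}e^{-j^\lambda/Q},&&0<\beta<1,\quad K=0,1,\dots\label{far}
\end{align}
If $y$ stays bounded, then $\eta$ converges weakly to $\chi$ in $C[-K,K]$ for every $K$.
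\end{lem}

\begin{lem}\label{Lconst}
Almost surely $\chi(r)\to-\infty$ as $|r|\to\infty$. The constants $\Pit$ and $\HH$ exist in $(0,\infty)$, and
$$
\Pit=\E\sup_{r\le0}e^{\gamma\chi(r)},\qquad
\HH=\E\Bigl(\sup_{0\le r\le1}e^{\chi(r)}-\sup_{r\ge1}e^{\chi(r)}\Bigr)^+.
$$
\end{lem}

\subsubsection{Asymptotics of $p_{k,\ell}$}
We show that
\begin{gather}
p_{k,\ell}\le Qe^{-y^2/4}\,\Psi(m),\label{dom}\\
p_{k,\ell}/\Psi(m)\to\HH\Pit e^{-z^2/2}\qquad\text{if }y\to z\in\R\text{ and }\ell-k\to\infty.\label{lim}
\end{gather}
For $r\in[0,2n]$ and $s\in[0,n]$, the definitions give
$$
\theta\bigl(Y(t+\Delta r)-\gamma Y(\Delta s)-u\bigr)
=\eta(r)+\gamma\eta(-s)-\bigl(1+\rho(r)+\gamma\rho(-s)\bigr)\xi.
$$
The last bracket is positive by \eqref{rho}. Let $I_0=[-n,0]$, $I_1=[0,1)$, $I_2=[1,\ell-k)$ and $M_i=\sup_{I_i}\eta$, with $\sup\emptyset=-\infty$. Put
$$
\zeta_i=\sup_{r\in I_i,\ s\in[0,n]}\frac{\eta(r)+\gamma\eta(-s)}{1+\rho(r)+\gamma\rho(-s)},\qquad i=1,2.
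$$
Then $E_k=\{\xi<\zeta_1\}$ and $\bigcup_{k<i<\ell}E_i=\{\xi<\zeta_2\}$. Since $\xi$ is independent of $(\zeta_1,\zeta_2)$, \eqref{dens} gives the exact formula
\begin{equation}\label{exact}
p_{k,\ell}=\frac{e^{-g/2}}{\sqrt{2\pi g}}\;\E\,\Gamma,\qquad
\Gamma=\int_\R\mathbf 1\{\zeta_2\le x<\zeta_1\}\,e^{x-x^2/(2g)}\,dx\le e^{\zeta_1}.
\end{equation}
By \eqref{g}, the factor in front of $\E\,\Gamma$ equals $(1+o(1))\Psi(m)e^{-(1+o(1))y^2/2}$. By \eqref{rho},
\begin{equation}\label{zeta}
\zeta_i=(1+o(1))(M_i+\gamma M_0),
\end{equation}
where the $o(1)$ is bounded in absolute value by a deterministic quantity tending to $0$.

Choose $q>1$ with $q^3\gamma<1$, and let $q'=q/(q-1)$. As $M_0,M_1\ge0$, we have $0\le\zeta_1\le q(M_1+\gamma M_0)$. H\"older's inequality, \eqref{near}, and \eqref{far} with $K=0$ give
\begin{equation}\label{ui}
\E\,\Gamma^q\le\bigl(\E e^{q^2q'M_1}\bigr)^{1/q'}\bigl(\E e^{q^3\gamma M_0}\bigr)^{1/q}\le Qe^{Q\ve_uy^2}.
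\end{equation}
Together with \eqref{exact}, this proves \eqref{dom}.

Now let $y\to z$ and $\ell-k\to\infty$. Denote by $M_0^*,M_1^*,M_2^*$ the suprema of $\chi$ over $(-\infty,0]$, $[0,1]$ and $[1,\infty)$. They are finite by Lemma \ref{Lconst}. For fixed $K\ge1$, the three suprema of $\eta$ over $I_i\cap[-K,K]$ converge jointly in law to the corresponding suprema of $\chi$, by Lemma \ref{Leta}. By \eqref{far} and Markov's inequality, $\sup_{|r|\ge K}\eta(r)\to-\infty$ in probability as $K\to\infty$, uniformly in large $u$. Hence
$$
(M_0,M_1,M_2)\stackrel{d}{\to}(M_0^*,M_1^*,M_2^*).
$$
Since $g\to\infty$, it follows from \eqref{zeta} that
$$
\Gamma\stackrel{d}{\to}e^{\gamma M_0^*}\bigl(e^{M_1^*}-e^{M_2^*}\bigr)^+.
$$
The expectations converge as well, because \eqref{ui} gives uniform integrability. As $M_0^*$ is independent of $(M_1^*,M_2^*)$, Lemma \ref{Lconst} shows that $\E\,\Gamma\to\HH\Pit$. This proves \eqref{lim}.

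\subsubsection{Summation over the cells}
Let $-\infty\le a<b\le\infty$, and let the integers $-n\le j<\ell\le n$ satisfy $j\Delta/A\to a$ and $\ell\Delta/A\to b$. With $k(z)=\lfloor zA/\Delta\rfloor$, identity \eqref{last} reads
$$
\PP\Bigl(\bigcup_{j\le k<\ell}E_k\Bigr)
=\frac A\Delta\,\Psi(m)\int_{j\Delta/A}^{\ell\Delta/A}\frac{p_{k(z),\ell}}{\Psi(m)}\,dz.
$$
For $k=k(z)$ we have $|y-z|\le\Delta/A\to0$, so the integrand is at most $Qe^{-z^2/8}$ by \eqref{dom}. For $z\in(a,b)$ we also have $\ell-k(z)\to\infty$. By \eqref{lim} and dominated convergence, the integral tends to $\HH\Pit\int_a^be^{-z^2/2}dz$.

Consider the event that ruin occurs at some time in $(T+aA,T+bA)$. It contains every $E_k$ whose cell $[T+k\Delta,T+(k+1)\Delta)$ lies in this interval. It is contained in the union of $F$ and those $E_k$ whose cell meets the interval. The preceding computation applies to both families of cells, and $\PP(F)$ is negligible by Lemma \ref{Lloc} and \eqref{orders}. Therefore
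\begin{equation}\label{final}
\PP\Bigl(W_\gamma(t)>u\text{ for some }t\ge0\text{ with }a<\frac{t-T}{A}<b\Bigr)
\sim\HH\Pit\,\frac A\Delta\,\Psi(m)\int_a^be^{-z^2/2}\,dz.
\end{equation}
For $a=-\infty$ and $b=\infty$ this says $\psi_\gamma(u)\sim\sqrt{2\pi}\,\HH\Pit A\Psi(m)/\Delta$, which is the assertion. \hfill$\Box$

\subsection{Proof of Theorem \ref{T2}}
On the ruin event, $\{\tau_1<T+xA\}$ and $\{\tau_2>T+xA\}$ are the events in \eqref{final} for $(a,b)=(-\infty,x)$ and $(a,b)=(x,\infty)$. So, given ruin, each normalized passage time converges in law to $\mathcal N$. Any subsequential limit $(N_1,N_2)$ of the pair has standard normal marginals and satisfies $N_1\le N_2$. Since $\E(N_2-N_1)=0$, we get $N_1=N_2$ a.s. \hfill$\Box$

\section{Appendix}

\subsection{Proof of Lemma \ref{Lloc}}
For $0\le s\le t$, the inequality $Y(ut)-\gamma Y(us)>u$ is equivalent to $Z(s,t)>u/\sigma(u)$, where
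$$
Z(s,t)=\frac{X(ut)-\gamma X(us)}{\sigma(u)\,(1+c(t-\gamma s))}.
$$
By \eqref{potter}, {\bf G1} applies to $X(x\,\cdot)/\sigma(x)$ and gives $\E\sup_{[0,x]}|X|\le Q\sigma(x)$ for all $x>0$. Split the range of $t$ at the points $2^j$, $j\ge0$, and use $t-\gamma s\ge(1-\gamma)t$ and \eqref{potter} to get
\begin{equation}\label{Esup}
\E\sup_{0\le s\le t<\infty}|Z(s,t)|\le Q\sum_{j\ge0}2^{-j}\,\frac{\sigma(2^ju)}{\sigma(u)}\le Q.
\end{equation}
By \eqref{rv}, uniformly on compact sets,
$$
\Var Z(s,t)\to f(s,t):=\frac{(1-\gamma)t^{2\alpha}+\gamma(t-s)^{2\alpha}-\gamma(1-\gamma)s^{2\alpha}}{(1+c(t-\gamma s))^2}.
$$
For $t\ge1$ both sides are at most $Qt^{2\alpha'-2}$, by \eqref{potter}. So the convergence is uniform on all of $\{0\le s\le t\}$, and $f$ vanishes at infinity.

We check that $(0,t_*)$ is the only maximizer of $f$, a fact known from \cite{HJP}. Differentiation shows that $f(0,t)=t^{2\alpha}/(1+ct)^2$ is maximal only at $t_*$. It remains to show that $f(s,t)<f(0,t-\gamma s)$ for $s,\gamma>0$, that is,
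$$
J(t):=(1-\gamma)t^{2\alpha}+\gamma(t-s)^{2\alpha}-(t-\gamma s)^{2\alpha}<\gamma(1-\gamma)s^{2\alpha}.
$$
If $2\alpha\le1$, then $J\le0$ by concavity of $x^{2\alpha}$. If $2\alpha>1$, then $J'\le0$ by concavity of $x^{2\alpha-1}$, and therefore
$$
J(t)\le J(s)=\bigl((1-\gamma)-(1-\gamma)^{2\alpha}\bigr)s^{2\alpha}<\gamma(1-\gamma)s^{2\alpha}.
$$

Since $t_u$ maximizes $\Var Z(0,t)$, uniform convergence gives $t_u\to t_*$ and $m^2\sim u^2/(v(u)f(0,t_*))$. It also gives, for each $\delta>0$, a number $b_\delta<f(0,t_*)$ that bounds $\Var Z$ on the set $\{\max(s,|t-t_u|)\ge\delta\}$ for large $u$. By {\bf G2} and \eqref{Esup}, the probability that $Z$ exceeds $u/\sigma(u)$ on this set is at most
$$
\exp\Bigl(-\frac{(u/\sigma(u)-Q)^2}{2b_\delta}\Bigr)=o(\Psi(m)).
$$
As this holds for every fixed $\delta$, the probability remains $o(\Psi(m))$ when $\delta=\delta_u$ tends to $0$ slowly enough. By \eqref{orders}, $n=\lceil\max(u\delta_u,\sqrt{uA})/\Delta\rceil$ has the required properties. \hfill$\Box$

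\subsection{Proof of Lemma \ref{Leta}}
Put $w(r)=\frac12\theta^2v(\Delta r)$. By \eqref{scale}, $w(r)\to\Var V(|r|)$ locally uniformly. In particular $w(1)\asymp1$, so \eqref{potter} gives
\begin{equation}\label{w}
w(r)\le Q|r|^\lambda\quad(|r|\le1),\qquad w(r)\ge|r|^\lambda/Q\quad(|r|\ge1).
\end{equation}

\emph{Mean and variance.} Let $r\in[-n,2n]$ and $h=\Delta r$. By \eqref{rv}, $\theta^2v''=O(A^{-2})$ on $[T-3n\Delta,T+3n\Delta]$. So \eqref{rho}, Taylor's formula and $g'=2c\theta-\theta^2v'$ give
\begin{align*}
\E\eta(r)=g\rho(r)-c\theta h
&=-w(r)+\tfrac12\theta^2\bigl(v(t+h)-v(t)\bigr)-c\theta h\\
&=-w(r)-\tfrac12g'(t)h+O(h^2/A^2).
\end{align*}
Since $w(r)\asymp u^2v(h)/v(u)^2$ and $A^2\asymp v(u)$, relation \eqref{small} says that $h^2/A^2=o(w(r))$ uniformly in $r$. By \eqref{g}, it follows that $g'(t)h=o(|y|\sqrt{w(r)})$. Hence there are $\ve_u\to0$ with
\begin{equation}\label{mean}
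|\E\eta(r)+w(r)|\le\ve_u\,(w(r)+y^2),\qquad r\in[-n,2n].
\end{equation}
The centered process
\begin{equation}\label{proj}
\eta(r)-\E\eta(r)=\theta\bigl(D(r)-\E D(r)\bigr)-\rho(r)\theta X(t)
\end{equation}
is the projection of $\theta(D(r)-\E D(r))$ onto the orthogonal complement of $X(t)$ in $L^2$. Projections do not increase norms, so
\begin{equation}\label{var}
\Var(\eta(r)-\eta(r'))\le2w(r-r')\qquad\text{if }rr'\ge0.
\end{equation}

\emph{Exponential moments.} Let $I\subset[-n,2n]$ be $[j,j+1]$ or $[-j-1,-j]$, where $j\ge0$ is an integer, and let $w_I=\min_Iw$. Subadditivity of $\sigma$ and \eqref{w} give $\max_Iw\le(\sqrt{w_I}+Q)^2$. By \eqref{w}, \eqref{var} and {\bf G1}, we have $\E\sup_I(\eta-\E\eta)\le Q$. Now {\bf G2}, \eqref{mean}, and \eqref{var} with $r'=0$ yield
$$
\E\sup_{r\in I}e^{\beta\eta(r)}\le
\exp\Bigl(\beta Q+\beta^2(\sqrt{w_I}+Q)^2-\beta(1-\ve_u)w_I+\beta\ve_uy^2\Bigr).
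$$
For $I=[0,1]$ we have $w_I=0$, and this is \eqref{near}. If $\beta<1$, the exponent is at most
$$
Q-\tfrac12\beta(1-\beta)w_I+\beta\ve_uy^2.
$$
Since $w_I\ge j^\lambda/Q$ by \eqref{w}, summing over the intervals with $j\ge K$ proves \eqref{far}.

\emph{Weak convergence.} Let $y$ stay bounded. By \eqref{mean}, $\E\eta\to\E\chi$ locally uniformly. The centered processes are tight in $C[-K,K]$ by \eqref{w}, \eqref{var} and {\bf G1}. It remains to find the limiting covariance. For fixed $r$, the last term of \eqref{proj} has standard deviation
$$
\sqrt g\,|\rho(r)|=\frac{|\E\eta(r)+c\theta\Delta r|}{\sqrt g}
\le\frac{|\E\eta(r)|}{\sqrt g}+\frac{c\Delta|r|}{\sigma(t)}\to0,
$$
by \eqref{orders}. So we may replace $\eta$ by $\theta D$. On each half-line, $\theta D$ has stationary increments and variance $2w$, so its covariance converges to that of $\sqrt2V$. Finally, for fixed $r,s\ge0$,
$$
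\Cov\bigl(\theta D(r),\theta D(-s)\bigr)
=-\frac{\theta^2}{2}\int_0^{\Delta r}\!\!\int_0^{\Delta s}v''(t+x-x')\,dx'\,dx=O(\Delta^2/A^2)\to0.
$$
Thus the two halves of the Gaussian limit are independent. \hfill$\Box$

\subsection{Proof of Lemma \ref{Lconst}}
Take $k=0$, so that $y=0$. Apply Fatou's lemma to the supremum of $e^{\beta\eta}$ over $K\le|r|\le K'$, and then let $K'\to\infty$. By Lemma \ref{Leta} this gives
$$
\E\sup_{|r|\ge K}e^{\beta\chi(r)}\le Q\sum_{j\ge K}e^{-j^\lambda/Q},\qquad0<\beta<1.
$$
Letting $K\to\infty$ shows that $\chi(r)\to-\infty$ a.s. The formula for $\Pit$ is \eqref{Pdef}, and clearly $\Pit\ge1$. For $\gamma>0$, taking $K=0$ and $\beta=\gamma$ shows that $\Pit<\infty$.

Let $H(S)=\E\sup_{[0,S]}e^\chi$, which is finite by {\bf G2}, and fix $L>0$. Under the probability measure $e^{\chi(L)}d\PP$, the Gaussian process $\chi(L+r)-\chi(L)$, $r\ge0$, keeps its covariance, while its mean becomes
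$$
\Var V(L)-\Var V(L+r)+2\Cov\bigl(V(L+r)-V(L),V(L)\bigr)=-\Var V(r).
$$
It therefore has the law of $\chi(r),r\ge0$, and so $\E\sup_{[L,L+S]}e^\chi=H(S)$. By dominated convergence, as $S\to\infty$,
$$
H(S+L)-H(S)=\E\Bigl(\sup_{[0,L]}e^\chi-\sup_{[L,L+S]}e^\chi\Bigr)^+
\to\kappa_L:=\E\Bigl(\sup_{[0,L]}e^\chi-\sup_{[L,\infty)}e^\chi\Bigr)^+.
$$
Since $H$ is nondecreasing, Ces\`aro averaging gives $H(S)/S\to\kappa_L/L$. Thus $\HH$ exists, is finite, and equals $\kappa_L/L$ for every $L$. The choice $L=1$ is the stated formula. Lastly, $\kappa_L\ge\E(1-\sup_{[L,\infty)}e^\chi)^+\to1$ as $L\to\infty$, so $\HH>0$. \hfill$\Box$

\end{document}
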